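# Sharp Hörmander conditions and a characterization of Laguerre multipliers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the critical smoothness in the Stempak–Trebels multiplier theorem for Laguerre expansions, for all orders, all $1<p<\infty$, all admissible power weights and all $L^q$ smoothness scales with $q\ge2$. One special case answers a question of Chen, Hebisch and Sikora on the harmonic oscillator. In a range of parameters we also prove a necessary and sufficient condition: a sequence is a multiplier if and only if the multiplier inequality holds on exponentials.

## 1. Results

Let $l_k^\alpha(x)=(k!/\Gamma(k+\alpha+1))^{1/2}e^{-x/2}L_k^\alpha(x)$. Throughout we assume
$$\alpha>-1,\qquad 1<p<\infty,\qquad -1<\gamma<p(\alpha+1)-1 .$$
This is the full range in which Laguerre expansions are defined on $L^p(x^\gamma dx)$. A sequence $m$ belongs to $M^p_{\alpha,\gamma}$ if $T_m:l_k^\alpha\mapsto m_kl_k^\alpha$ extends boundedly to that space.

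Write $(Sm)_k=m_{k+1}$ and $\Delta^s=(1-S)^s$. The space $wbv_{q,s}$ has the norm
$$\|m\|_{q,s}=\|m\|_\infty+\sup_{n\ge1}\Big(\sum_{k=n}^{2n}k^{-1}|k^s\Delta^sm_k|^q\Big)^{1/q}.$$
We use the parameters
$$\theta=\frac1p-\frac12,\qquad b=\frac{2(\gamma+1)}p-(\alpha+1),\qquad a=b-\theta .$$
The condition on $\gamma$ says that $|b|<\alpha+1$.

### Previous results

- Stempak and Trebels [ST, Theorem 1.1] proved $wbv_{2,s}\subset M^p_{\alpha,\gamma}$ for $\alpha\ge0$, $s>\alpha+1$ and
$$(\alpha+1)\max\{-p/2,-1\}<\gamma-\alpha<(\alpha+1)\min\{p/2,p-1\}.\tag{1}$$
They deduced that $s>\max\{1,(2\alpha+2)|\theta|\}$ suffices when $\gamma=\alpha\ge0$, and that $s>\frac12+|\theta|$ suffices when $a=0$ or $a=\theta$. They also gave interpolated versions for $\gamma=\alpha$. Gasper and Trebels gave necessary conditions [GT1] and applications to Hermite multipliers [GT2].
- Garrigós, Harboure, Signes, Torrea and Viviani [GHSTV] proved transplantation, and a Mihlin-type theorem, in the full range of weights.
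- For $H=-d^2/dx^2+x^2$ on $L^p(\mathbb R)$, Duong, Ouhabaz and Sikora [DOS] showed that $s>1/2$ derivatives in $L^4$ suffice.
- Chen, Hebisch and Sikora [CHS] treated $-d^2/dx^2+|x|$ and compactly supported multipliers with $s>\max\{\frac12,\frac13+\frac23|\theta|\}$ derivatives in $L^2$. They posed the same statement for $H$ as an open problem [CHS, Remark 1.4].
- Sharma, Sikora and Thangavelu [SST] recently determined the critical Bochner–Riesz order for $\gamma=\alpha>-1/2$, in a study of the weights $a=(2\beta+1)\theta$, $\beta\ge-1/2$. Their proof includes an $L^2$-Sobolev multiplier estimate, applied to spatially truncated pieces of the means.
- Garrigós and Seeger [GS] characterized *Hankel* multipliers for $1<p<\frac{4\alpha+4}{2\alpha+3}$. I know of no Laguerre analogue.

### New results

For $2\le q\le\infty$ put
$$s_*=\max\Big\{\frac1q,\ |\theta|,\ |a|,\ |b|,\ \frac2{3q}+\frac{2|\theta|}3,\ \frac2{3q}+\frac{|a-\theta|}3\Big\}.$$

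**Theorem A.** *Let $2\le q\le\infty$ and $s>0$.*

*(i) If $s>s_*$, then $\|m\|_{M^p_{\alpha,\gamma}}\le C\|m\|_{q,s}$.*

*(ii) If $s<s_*$, then $wbv_{q,s}\not\subset M^p_{\alpha,\gamma}$, except in the trivial case $(p,\gamma)=(2,\alpha)$.*

For $q=2$ and $\alpha\ge0$ we have $s_*<\alpha+1$ throughout the range (1). Indeed, for $p\le2$ that range is $b<\alpha+1$, $-a<\alpha+1-(2\alpha+1)\theta$, and the case $p>2$ is dual. So Theorem A lowers the smoothness in [ST, Theorem 1.1] in every case, to the best possible threshold. It also removes the restrictions on $\alpha$ and $\gamma$.

The last two terms of $s_*$ come from the turning point of the Laguerre functions. The last one can dominate all the others: for $q=2$, $p=4/3$, $a=-1/2$ it equals $7/12$.

Fix $\eta\in C_c^\infty(\frac14,4)$ with $\sum_{j\in\mathbb Z}\eta(4^{-j}\xi)=1$ for $\xi>0$. The next corollary solves the problem of [CHS].

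**Corollary 1.** *Let $s>\max\{\frac12,\frac13+\frac23|\frac1p-\frac12|\}$. For $1<p<\infty$,*
$$\|\Phi(H)\|_{L^p(\mathbb R)\to L^p(\mathbb R)}\le C\sup_{t>0}\|\eta\,\Phi(t\cdot)\|_{W^{s,2}}.$$
*If $\operatorname{supp}\Phi\subset[\frac12,1]$, then $\sup_{t>0}\|\Phi(tH)\|_{p\to p}\le C\|\Phi\|_{W^{s,2}}$ for $1\le p\le\infty$.*

For a sequence $m$ of at most polynomial growth put
$$E(m)=\sup_{0<r<1}(1-r)^{\alpha+1-\frac{\gamma+1}p}\Big\|e^{-x/2}\sum_km_kr^kL_k^\alpha(x)\Big\|_{L^p(x^\gamma dx)}.$$
By the generating function of the $L_k^\alpha$, this is comparable to the supremum of $\|T_mf\|/\|f\|$ over $f(x)=e^{-\tau x}$, $\tau>1/2$.

**Theorem B.** *Let $1<p\le2$.*

*(i) If $a>\max\{1/p',(1+\theta)/3\}$, then $\|m\|_{M^p_{\alpha,\gamma}}\approx E(m)$.*

*(ii) If $0\le a\le1/p'$, this equivalence fails.*

For $\gamma=\alpha>0$ the range in (i) is
$$1<p<\min\Big\{\frac{4\alpha+4}{2\alpha+3},\frac{6\alpha+2}{3\alpha+2}\Big\}.$$
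For $\alpha\ge1$ this is the whole Garrigós–Seeger range, and by (ii) it is optimal among $p\le2$.

**Corollary 2.** *Under the hypotheses of Theorem B(i), let $m_k=\Phi(k)$, where $\Phi$ is continuous and $\sup_{t\ge1}\|\eta\,\Phi(t\cdot)\|_{B^b_{2,p}}<\infty$. Then $m\in M^p_{\alpha,\gamma}$.*

For $\gamma=\alpha$ we have $b=(2\alpha+2)\theta$, so this is an endpoint form of [ST, Corollary 1.2(a)].

We do not treat $q<2$ or the borderline $s=s_*$ in Theorem A. We do not claim that the condition $a>(1+\theta)/3$ in Theorem B is necessary.

## 2. Preliminaries

The functions $\varphi_k^\alpha(x)=\sqrt2\,x^{\alpha+1/2}l_k^\alpha(x^2)$ form an orthonormal basis of $L^2(0,\infty)$. They are eigenfunctions of
$$L=-\frac{d^2}{dx^2}+x^2+\frac{\alpha^2-1/4}{x^2}$$
with eigenvalues $\nu_k=4k+2\alpha+2$. A change of variables identifies $M^p_{\alpha,\gamma}$ with the multipliers for $(\varphi_k^\alpha)$ on
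$$X=\{f:\ \|f\|_X=\|x^af\|_{L^p(0,\infty)}<\infty\}.$$
From now on $T_m\varphi_k^\alpha=m_k\varphi_k^\alpha$, and $\|T\|_X$ denotes the operator norm. The span of the $\varphi^\alpha_k$ is dense in $X$ and $X^*$ [Mu]. Duality changes the signs of $\theta,a,b$, so we may assume $p\le2$.

We use three known results.

**Transplantation** [GHSTV]. If $1<p<\infty$ and $|b|<\min\{\alpha,\beta\}+1$, then
$$\Big\|\sum c_k\varphi_k^\alpha\Big\|_X\approx\Big\|\sum c_k\varphi_k^\beta\Big\|_X.\tag{2}$$

**Mihlin's theorem.** For some $M_0$,
$$\|T_m\|_X\lesssim\max_{l\le M_0}\sup_k(k+1)^l|\Delta^lm_k|.\tag{3}$$
This follows from (2) and [ST, Theorem 1.1], because for fixed $p,b$ condition (1) holds when $\alpha$ is large. By randomization and duality, (3) gives the usual Littlewood–Paley inequalities. The cases $\alpha=\pm\frac12$, $a=0$ give them for Hermite expansions on $L^p(\mathbb R)$.

**Pointwise bounds** [AW, Mu]. For $\alpha\ge-\frac12$,
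$$|\varphi_k^\alpha(x)|\lesssim\frac{\min(1,\sqrt{\nu_k}\,x)^{\alpha+1/2}}{(\nu_k^{1/3}+|x^2-\nu_k|)^{1/4}},\qquad |\varphi^\alpha_k(x)|\lesssim e^{-cx^2}\ \text{ if }x^2\ge2\nu_k.\tag{4}$$

By (2) we may keep $X$ fixed and raise the order. **We therefore assume $p\le2$ and $\alpha\ge2|a|+2$.** Put $\omega(x)=\min(1,x)^{\alpha/2}$.

### Rescaling

Let $N=4^j$ be large, and let $I_N=[N/\kappa,\kappa N]$ with a fixed $\kappa\ge8$. The finitely many small $k$ contribute bounded rank-one operators. Fix $\tilde\eta\in C_c^\infty(\frac18,8)$ equal to $1$ on $[\frac14,4]$.

For $v\in2^{\mathbb Z}$ let $\chi_v^j$ be the indicator of the shell $\{v\le2^jx<2v\}$. When $N$ is fixed we use $2^jx$ as the variable and write $\chi_v$. This dilation does not change operator norms on $X$. In the new variable put
$$e_k(x)=e_k^\alpha(x)=N^{1/4}\varphi_k^\alpha(x/\sqrt N),\qquad \hat f_k=\int fe_k,\qquad |F|_q=N^{-1/q}\|F\|_{\ell^q}.$$
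The norms of $\hat f$ and of $e(x)=(e_k(x))_k$ are taken over $k\in I_N$. For $F$ supported in $I_N$,
$$T_Ff=N^{-1}\sum F_k\hat f_ke_k,\qquad \|T_Ff\|_2=|F\hat f|_2,\qquad\|e_k\|_2^2=N.$$

By (4) there are $c_0,C_0>0$ such that, for $k\in I_N$,
$$|e_k(x)|\lesssim\begin{cases}\omega(x)^2,&x\le c_0N,\\ \big(N^{-2/3}+|\nu_k/N-x^2/N^2|\big)^{-1/4},&\text{all }x,\\ e^{-cx},&x\ge C_0N.\end{cases}\tag{5}$$
Summing or integrating gives, for every $\varepsilon>0$,
$$|e(x)|_2\lesssim\omega(x)^2,\quad|e(x)|_4\lesssim N^\varepsilon,\quad|e(x)|_\infty\lesssim N^{1/6},\quad\|e_k\|_3^3\lesssim N,\quad\|e_k\|_4\lesssim N^{1/4+\varepsilon}.\tag{6}$$
Interpolating with Bessel's inequality, and using the $L^1$ bound on $(0,1)$, we get for $1\le r\le2$
$$|\hat f|_2\lesssim\|\omega f\|_r,\qquad\text{and}\qquad|\hat f|_{r'}\lesssim\|\omega f\|_r\ \text{ if }\operatorname{supp}f\subset[0,c_0N].\tag{7}$$

Let $d_k^\alpha=(\Gamma(k+\alpha+1)/k!)^{1/2}$. On $I_N$ we have $|\Delta^l(d^\alpha)^{\pm1}|\lesssim N^{\pm\alpha/2-l}$. The classical identities $xL_k^{\alpha+1}=(k+\alpha+1)L_k^\alpha-(k+1)L_{k+1}^\alpha$ and $L_k^\alpha=L_k^{\alpha+1}-L_{k-1}^{\alpha+1}$ give (compare [GT1])
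$$\Delta^l\big(e^\alpha(x)/d^\alpha\big)_k=(x/\sqrt N)^l\,e_k^{\alpha+l}(x)/d_k^{\alpha+l},\tag{8}$$
$$(x/\sqrt N)^l\sum_kF_ke_k^\alpha(x)=\sum_k\Delta^l(F/d^\alpha)_k\,d_k^{\alpha+l}e_k^{\alpha+l}(x).\tag{9}$$

## 3. Blocks

Below, $\varepsilon>0$ is small and $M$ is a large integer depending on $\varepsilon$ and the parameters. Implied constants never depend on $N$ or $R$. In exponents of the form $C\varepsilon$, the constant $C$ is independent of $\varepsilon$.

For $1\le R\le N$, an **$(N,R,q)$-block** is a sequence $F$ supported in $I_N$ with
$$|\Delta^lF|_q\le(R/N)^l\qquad(0\le l\le M).$$

**Lemma 1.**

*(a) Up to constant factors, enlarging $\kappa$, and lowering $M$ by one, blocks are the restrictions to $\mathbb Z$ of smooth functions $F$ supported in $I_N$ with $\|F^{(l)}\|_q\le N^{1/q}(R/N)^l$ for $l\le M$. For $l<M$, both $F^{(l)}$ and $\Delta^lF$ are $O(R^{1/q}(R/N)^l)$.*

*(b) If $s>1/q$ and $\|m\|_{q,s}\le1$, then $\eta(k/N)m_k=C\sum_RR^{-s}F^R_k$. Here $R=1,2,4,\dots,N$ and $F^R$ is an $(N,R,q)$-block.*

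*(c) If $s>1/2$ and $G\in B^s_{2,r}(\mathbb R)$ is supported in $[\frac14,4]$, then $G(k/N)=\sum_{R\le N}c_RR^{-s}F_k^R$, with $(N,R,2)$-blocks $F^R$ and $\|c\|_{\ell^r}\lesssim\|G\|_{B^s_{2,r}}$.*

*Proof.* (a) For restrictions use $\|\Delta^lF\|_{\ell^q}\lesssim\|F^{(l)}\|_q+\|F^{(l+1)}\|_q$.

To extend a sequence, let $P_n$ be its interpolation polynomial at $n,\dots,n+M$. Put $F(\xi)=\sum_n\phi(\xi-n)P_n(\xi)$, where $\phi\in C_c^\infty(-1,1)$ and $\sum_n\phi(\cdot-n)=1$. This extension is local and reproduces polynomials of degree at most $M$. Subtracting a local interpolation polynomial of degree less than $l$ gives $|F^{(l)}(\xi)|\lesssim\max_{|k-\xi|\le C}|\Delta^lF_k|$. The last assertion is Sobolev's inequality at scale $N/R$.

(b) Write $\|\cdot\|_1$ for the sum of the moduli of the Taylor coefficients. Let $P$ be a polynomial of degree at most $Ch$, with $\|P\|_1\lesssim1$ and a zero of order $M>s$ at $z=1$. We claim that
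$$\|P(z)(1-z)^{-s}\|_1\lesssim h^s.$$
The coefficients of index $n\le2Ch$ contribute $O(h^s)$. For the others write $P=(1-z)^MB$, where $\|B\|_1\lesssim h^M$. They are then $O(h^Mn^{s-M-1})$, which proves the claim.

Since $s>1/q$, the claim gives
$$\|P(S)m\|_{\ell^q(k\ge N/8)}\lesssim h^s\|\Delta^sm\|_{\ell^q(k\ge N/8)}\lesssim h^sN^{1/q-s}.$$
Put $A_h=h^{-1}(1+z+\dots+z^{h-1})$ and $Q_h=1-(1-A_h^M)^M$. Because $h(1-z)A_h=1-z^h$, the estimate applies to $P=h^l(1-z)^l(Q_h-Q_{2h})$ for $l\le M$. Likewise $\|\Delta^lQ_N(S)m\|_\infty\lesssim N^{-l}$. Since $Q_1=1$,
$$m=Q_N(S)m+\sum_{h=1,2,4,\dots,N/2}(Q_h-Q_{2h})(S)m.$$
Multiply by $\eta(k/N)$, set $R=N/h$, and apply Leibniz' rule.

(c) Take the dyadic Fourier decomposition $G=\sum_{R\ge1}G_R$ and multiply it by $\tilde\eta$. For $R\le N$ use Bernstein's inequality and (a). For $R>N$ we have $\|G_R(\cdot/N)\|_{\ell^2}\lesssim R^{1/2}\|G_R\|_2$. These terms therefore sum to $O(N^{-s}\|G\|_{B^s_{2,r}})$ times an $(N,N,2)$-block. ∎

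**Lemma 2.** *Let $F$ be an $(N,R,q)$-block. For any $A$, if $M$ is large enough, the rescaled kernel of $T_F$ satisfies*
$$|\mathcal K_F(x,y)|\lesssim R\,\omega(x)\omega(y)(1+|x-y|/R)^{-A}.\tag{10}$$
*Consequently, if $\max(u,v)\ge R^{1+\varepsilon}$ and $\max(u,v)\ge4\min(u,v)$, then*
$$\|\chi_uT_F\chi_v\|_X\lesssim\min(u,u^{-1})\min(v,v^{-1}).\tag{11}$$

*Proof.* By (6), $|\mathcal K_F(x,y)|\lesssim R\,\omega(x)^2\omega(y)^2$.

For the decay we use the finite propagation method of [CGT]. The operator $L$ has a nonnegative potential, so $\cos(t\sqrt L)$ propagates with speed at most one. By Lemma 1(a), $F_k=\Psi(\sqrt{\nu_k/N})$, where $\Psi$ is even, is supported in a fixed compact set, and satisfies $\|\Psi^{(l)}\|_\infty\lesssim R^{l+1}$ for $l<M$.

Let $\rho=|x-y|\ge R$. Choose an even Schwartz function $\psi$ whose Fourier transform is supported in $[-\frac12,\frac12]$ and equals $1$ near $0$. Put $\Psi_\rho=\Psi*\rho\psi(\rho\,\cdot)$. The rescaled kernel of $\Psi_\rho(\sqrt{L/N})$ vanishes at $(x,y)$, and
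$$|\Psi(\xi)-\Psi_\rho(\xi)|\lesssim R(R/\rho)^{M-1}(1+\xi^2)^{-1}.$$
By (4), $\sum_{k\le n}(\varphi_k^\alpha)^2\lesssim\sqrt n$. Hence $N^{-1}\sum_{k\ge0}(1+k/N)^{-1}|e_k(x)e_k(y)|\lesssim1$, and so $|\mathcal K_F(x,y)|\lesssim R(R/\rho)^{M-1}$. The geometric mean of the two bounds gives (10).

For (11) let $w=\max(u,v)$. On the shells in question $|x-y|\ge w/2$, so the norm is at most
$$Cu^{a+1/p}v^{-a+1/p'}\omega(u)\omega(v)\,w^{1-A\varepsilon/(1+\varepsilon)}.$$
Take $A$ large and recall that $\alpha/2\ge|a|+1$. ∎

## 4. The unweighted estimate

Let $h_n$ be the normalized Hermite functions, and define $H_F$ by $H_Fh_n=F_nh_n$. Let $\mathcal M$ be the Hardy–Littlewood maximal operator and $\mathcal M_\tau w=(\mathcal Mw^\tau)^{1/\tau}$.

**Lemma 3.** *Let $F$ be an $(N,R,q)$-block and let $w\ge0$.*

*(a) If $q>4$, then $\int|H_Ff|^2w\lesssim R\int|f|^2\mathcal Mw$.*

*(b) If $q=2$, $4<r<\infty$ and $\tau=(r/2)'$, then*
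$$\int|H_Ff|^2w\lesssim R^{\frac43(1-\frac1r)+\varepsilon}\int|f|^2\mathcal M\mathcal M_\tau w.$$
*Moreover $\|H_F\|_{\infty\to\infty}\lesssim R^{2/3+\varepsilon}$.*

*Proof.* We work in the original variable. Put
$$t=R/N,\qquad P_\rho(x)=\frac\rho{\rho^2+x^2},\qquad D_n(x)=N^{1/3}+|x^2-2n-1|.$$
For $|x|\ge C\sqrt N$, (4) bounds the kernel of $H_F$ by $CN^2e^{-cx^2-cy^2/N}\lesssim P_1(x-y)$. So we need only consider $|x|\le C\sqrt N$.

For $n\approx N$ we have
$$|h_n|\lesssim D_n^{-1/4},\qquad|h_n'|\lesssim D_n^{1/4}.$$
The first bound is (4). For the second, note that $D_n\approx D_n(x)$ on the interval of length $\ell=cD_n(x)^{-1/2}$ about $x$. On that interval use $|h_n''|\le D_n|h_n|$ and $|h_n'|\lesssim\ell^{-1}\sup|h_n|+\ell\sup|h_n''|$.

*A commutator estimate.* The functions $xh_n\pm h_n'$ are multiples of $h_{n\mp1}$. So for any finitely supported $G$,
$$[H_G,x]h_n=\tfrac12(G_{n+1}-2G_n+G_{n-1})\,xh_n-\tfrac12(G_{n+1}-G_{n-1})\,h_n'.$$
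Given $z\in\mathbb R$ and $\rho>0$, put $g(y)=f(y)/(1+i(y-z)/\rho)$ and $g_n=\int gh_n$. Then
$$H_Gf=\big(1+i(x-z)/\rho\big)H_Gg+i\rho^{-1}[H_G,x]g.$$
Let $G$ be supported in $I_N$, and put
$$G_n^*=|G_n|+t^{-1}|G_{n+1}-G_{n-1}|+t^{-2}|G_{n+1}-2G_n+G_{n-1}|.$$
Suppose that $|x-z|\le\rho$, and that $\rho\gtrsim t^2\sqrt N+tD_n(x)^{1/2}$ whenever $G_n^*\ne0$. Then
$$|H_Gf(x)|\lesssim\sum_n|g_n|\,G_n^*\,D_n(x)^{-1/4},\qquad\sum_n|g_n|^2\approx\rho\,(P_\rho*|f|^2)(x).\tag{12}$$

(a) Take $G=F$, $z=x$ and $\rho=t\sqrt N$. Since $(q/2)'<2$, Hölder's inequality gives $\sum(F_n^*)^2D_n(x)^{-1/2}\lesssim\sqrt N$. Hence $|H_Ff|^2\lesssim R\,P_\rho*|f|^2$, which proves (a).

(b) Put $W_0=\max(1/t,t^2N)$, so that $N^{1/3}\le W_0\le N$. Consider the numbers $W=2^iW_0\lesssim N$ with $i\ge0$. There are $O(\log2R)$ of them. Put $\rho_W=t\sqrt W$, and note that $\rho_W\ge t^2\sqrt N$.

Cover $[-C\sqrt N,C\sqrt N]$ by disjoint intervals $J$ of length $c\rho_{W_0}$. Fix $J$, with centre $z$. If $c$ is small, then $|x^2-z^2|\le W_0/10$ on $J$.

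Use a smooth dyadic partition of unity in $2n+1-z^2$ to write $F=\sum_WF^W$. The piece $F^W$ is supported where $|2n+1-z^2|\le2W$, and where $|2n+1-z^2|\ge W/2$ if $W>W_0$. Since $W\ge1/t$,
$$\|(F^W)^*\|_{\ell^2}\lesssim\sqrt N,\qquad\|(F^W)^*\|_\infty\lesssim\sqrt R.$$
For $x\in J$ apply (12) with $G=F^W$ and $\rho=\rho_W$, followed by Cauchy–Schwarz. There are three cases.

- If $W>W_0$, then $D_n(x)\approx W$. So $|H_Gf|^2\lesssim NW^{-1/2}\rho\,P_\rho*|f|^2=R\,P_\rho*|f|^2$.
- If $W=W_0=1/t$, the sum of $D_n(x)^{-1/2}$ over the support is $O(\sqrt{W_0})$. So $|H_Gf|^2\lesssim R\sqrt{W_0}\,\rho\,P_\rho*|f|^2=R\,P_\rho*|f|^2$.
- If $W=W_0=t^2N$, we use $|H_Gf(x)|^2\lesssim N\sum_{n\approx N}|g_n|^2D_n(x)^{-1/2}$.

In the third case $|J|\sqrt N\approx W_0$ and $W_0N^{-1/3}\le R^{2/3}$. Also $\int_{\mathbb R}D_n^{-r/4}\lesssim N^{-1/2}N^{(1-r/4)/3}$, because $r>4$. Therefore
$$\Big(\frac1{|J|}\int_JD_n^{-r/4}\Big)^{2/r}\lesssim W_0^{-1/2}(W_0N^{-1/3})^{\frac12-\frac2r}\le W_0^{-1/2}R^{\frac13-\frac4{3r}}.$$
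The coefficients $g_n$ do not depend on $x\in J$. So Hölder's inequality gives
$$\int_J|H_Gf|^2w\lesssim R^{\frac43(1-\frac1r)}\int_J(P_\rho*|f|^2)\,\mathcal M_\tau w.$$
Using only $D_n\ge N^{1/3}$, we get instead $|H_Gf|^2\lesssim R^{4/3}P_\rho*|f|^2$ on $J$.

The numbers $\rho_W$ do not depend on $J$. Summing over $W$ and $J$ proves both claims. ∎

Define
$$\sigma=\sigma(1/q,\theta)=\max\Big\{\frac1q,\ \theta,\ \frac23\Big(\frac1q+\theta\Big)\Big\}.$$
The lines $\theta=1/(2q)$ and $\theta=2/q$ cut the square $(1/q,\theta)\in[0,\frac12]^2$ into three polygons, and $\sigma$ is affine on each. Their vertices are
$$(0,0),\quad(\tfrac12,0),\quad(\tfrac12,\tfrac14),\quad(\tfrac12,\tfrac12),\quad(\tfrac14,\tfrac12),\quad(0,\tfrac12).\tag{13}$$

**Proposition 4.** *Let $1<p\le2\le q\le\infty$. For finitely many $j$ let $F^j$ be a $(4^j,R,q)$-block. Then, uniformly in the family,*
$$\Big\|\sum_jH_{F^j}\Big\|_{p\to p}+\Big\|\sum_jT_{F^j}\Big\|_{p\to p}\lesssim R^{\sigma+\varepsilon}.$$

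*Proof.* Let $\tilde\sigma(1/q,\theta)$ be the infimum of the exponents valid for the Hermite sum, for every $\kappa$ and large $M$. Lemma 1(a) gives $\tilde\sigma(1/q,0)\le1/q$.

For $p<2$ we work on $L^{p'}$. Let $f_j$ be smooth Littlewood–Paley pieces of $f$ with $H_{F^j}f=H_{F^j}f_j$. Then
$$\Big\|\sum_jH_{F^j}f\Big\|_{p'}^2\lesssim\sup_{\|w\|_{(p'/2)'}=1}\sum_j\int|H_{F^j}f_j|^2w.$$
Apply Lemma 3, with $r>\max(4,p')$ in part (b). Then use the maximal theorem and the Littlewood–Paley inequality. This gives
$$\tilde\sigma(\tfrac12,\theta)\le\max\{\tfrac12,\tfrac13+\tfrac23\theta\},\qquad\tilde\sigma(1/q,\theta)\le\tfrac12\quad(q>4).$$

The function $\tilde\sigma$ is convex on $(0,\frac12]\times[0,\frac12)$. To see this, write $F^j_n=\phi(4^{-j}n)G^j(4^{-j}Rn)$ with a fixed cutoff $\phi\in C_c^\infty(0,\infty)$. By Lemma 1(a), blocks correspond to $\|G^j\|_{W^{M,q}}\lesssim R^{1/q}$. Now apply bilinear complex interpolation to $((G^j),f)\mapsto\sum H_{F^j}f$ on $\ell^\infty(W^{M,q})\times L^p$.

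Each vertex in (13) is a limit of points where the bounds just obtained tend to the value of $\sigma$ at that vertex. Hence $\tilde\sigma\le\sigma$ in the interior of each polygon. The edges $q=2$ and $\theta=0$ were treated directly. The remaining points follow by decreasing $q$ slightly, since a block for $q$ is a bounded multiple of a block for any smaller exponent.

Finally, extend $F^j$ by Lemma 1(a), and apply the Hermite result to $n\mapsto F^j((n-1)/2)$ and to odd functions. This is the Laguerre result of order $\frac12$. By (2) with $a=0$ it holds for the order $\alpha$. ∎

*Proof of Corollary 1.* Decompose $\eta(n/4^j)\Phi(2n+1)$ by Lemma 1(c). Apply Proposition 4 with $q=2$, sum over $R$, and use duality. For $\Phi(t\cdot)$ with $\operatorname{supp}\Phi\subset[\frac12,1]$, only boundedly many $j$ occur. So the last assertion of Lemma 3 covers $p=\infty$, and by duality $p=1$. ∎

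## 5. Proof of Theorem A(i)

The next lemma sums over frequency scales in the weighted space. The device in part (a) comes from [GS].

**Lemma 5.** *(a) If $S_j$ has range in the span of the $\varphi_k^\alpha$ with $k\in I_{4^j}$, then for each $v$*
$$\Big\|\sum_jS_j\chi_v^j\Big\|_X\lesssim\sup_j\|S_j\chi_v^j\|_X.$$

*(b) For blocks as in Proposition 4,*
$$\Big\|\sum_j\sum_{v\ge R^{1+\varepsilon}}T_{F^j}\chi^j_v\Big\|_X\lesssim R^{\sigma+\varepsilon}.$$

*Proof.* (a) The Littlewood–Paley inequality and $p\le2$ give
$$\Big\|\sum_j S_j\chi_v^jf\Big\|_X^p\lesssim\sum_j\|S_j\chi_v^jf\|_X^p.$$
For fixed $v$ the functions $\chi_v^j$ have disjoint supports, and (a) follows.

(b) View $X$ as the $\ell^p$ sum of its restrictions to the intervals $[2^n,2^{n+1})$, and view the operator as a matrix. For the entries with $|n-n'|\le1$ the weight is essentially constant. Proposition 4, applied to those $j$ with $2^{n+j}\ge R^{1+\varepsilon}$, bounds these entries by $CR^{\sigma+\varepsilon}$.

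For the other entries use (11) with $u=2^{n'+j}$ and $v=2^{n+j}$. Their row and column sums are bounded, so Schur's test applies. ∎

**Lemma 6.** *If $F$ is an $(N,R,q)$-block and $v<R^{1+\varepsilon}$, then $\|T_F\chi_v\|_X\lesssim R^{s_*+C\varepsilon}\min(1,v)$.*

*Proof.* Put $Q=4R^{1+\varepsilon}$ and
$$Y=\|\chi_uT_F\chi_v\|_X\approx(u/v)^a\|\chi_uT_F\chi_v\|_{p\to p}.$$
The shells $u\ge Q$ are handled by (11). We shall use
$$\|\chi_ug\|_p\le u^\theta\|g\|_2,\qquad|T_Ff(x)|\lesssim\omega(x)\,|F|_2\,\|\omega f\|_p\quad(x\le c_0N).\tag{14}$$
The second bound follows from (5) and (7).

If $u\le1$, then (14) gives $Y\lesssim u\min(1,v)Q^{|a|}$. If $v\le1\le u\le Q$, then $\|T_F\chi_vf\|_2\lesssim\omega(v)\|f\|_p$, so $Y\lesssim vQ^{|b|}$.

It remains to prove $Y\lesssim R^{s_*+C\varepsilon}$ for $1\le u,v\le Q$. Proposition 4 does this if $(u/v)^a\le1$. It also does so if $2u,2v>c_0N$, since $Q\le4NR^\varepsilon$. Three cases are left.

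**Case 1: $a>0$, $v\le u$, $2v\le c_0N$.** By Hölder's inequality and (7),
$$\|T_F\chi_vf\|_2\lesssim v^{(1/q-\theta)_+}\|f\|_p.$$
Hence $Y\lesssim u^bv^{\max(1/q,\theta)-b}\le Q^{s_*}$.

In the next two cases we use only $|F|_q\le1$. By the bilinear Riesz–Thorin theorem in $(F,f)$, the logarithm of the best unweighted bound is convex in $(1/q,\theta)\in[0,\frac12]^2$.

**Case 2: $a<0$, $u\le v$, $2v\le c_0N$.** We claim that $\|\chi_uT_F\chi_v\|_{p\to p}\lesssim u^{\max(1/q,\theta)}$. At $(0,0)$ this is trivial, and at $(\frac12,0)$ it follows from (14). At the two corners with $\theta=\frac12$ it follows from $\|T_F\chi_vf\|_2\lesssim|F|_2\|f\|_1$. Convexity proves the claim. Thus $Y\lesssim(u/v)^au^{\max(1/q,\theta)}$. Checking $u=1$ and $u=v$ gives $Y\lesssim Q^{s_*}$.

**Case 3: $a<0$, $2u\le c_0N<2v$.** Let $\lambda=\max\{1/q+\theta/2,\theta\}$. Let $\log\Lambda(u)$ be the piecewise affine function of $\log u$ with nodes
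$$\Lambda(1)=1,\qquad\Lambda(N^{2/3})=N^{2\lambda/3},\qquad\Lambda(N)=N^\sigma.$$
We claim that $\|\chi_uT_F\|_{p\to p}\lesssim N^\varepsilon\Lambda(u)$. Both $\lambda$ and $\sigma$ are affine on the three polygons, so it suffices to check the vertices (13). There $\Lambda(u)$ takes the following values.

| $(1/q,\theta)$ | $u\le N^{2/3}$ | $u\ge N^{2/3}$ |
|---|---|---|
| $(0,0)$ | $1$ | $1$ |
| $(\frac12,0)$ | $u^{1/2}$ | $u^{1/2}$ |
| $(\frac14,\frac12)$, $(0,\frac12)$ | $u^{1/2}$ | $u^{1/2}$ |
| $(\frac12,\frac12)$ | $u^{3/4}$ | $u^{1/2}N^{1/6}$ |
| $(\frac12,\frac14)$ | $u^{5/8}$ | $u^{1/4}N^{1/4}$ |

The first two rows are proved as in Case 2. The third row and the rest of the last column follow from $\|\chi_uT_Ff\|_p\le u^\theta|F\hat f|_2$ and (6).

For the entry $u^{3/4}$, fix $y$ and split the sum $\mathcal K_F(x,y)=N^{-1}\sum F_ke_k(x)e_k(y)$ in two.

- The terms with $|\nu_k/N-y^2/N^2|\le1/u$ satisfy $N^{-1}\sum e_k(y)^2\lesssim u^{-1/2}$, by (5). Their sum is therefore $O(u^{-1/4})$ for $x\le2u$.
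- The other terms have $|e_k(y)|\lesssim u^{1/4}$. Their sum therefore has $L^2(dx)$ norm $O(u^{1/4})$.

Both parts have $L^1(u,2u)$ norm $O(u^{3/4})$. The entry $u^{5/8}$ follows by interpolation between $p=1$ and $p=2$. This proves the claim.

In Case 3 we have $N\lesssim v\le Q\lesssim NR^\varepsilon$, so $Y\lesssim R^{C\varepsilon}(u/N)^a\Lambda(u)$. At the three nodes, $(u/N)^a\Lambda(u)$ is a power of $N$ with exponent
$$-a,\qquad\max\Big\{\frac2{3q}+\frac{\theta-a}3,\ \frac{2\theta-a}3\Big\},\qquad\sigma,$$
respectively. Each is at most $s_*$. Summing over $u$ finishes the proof. ∎

Lemmas 5 and 6 give $\|\sum_jT_{F^j}\|_X\lesssim R^{s_*+C\varepsilon}$ for every finite family of $(4^j,R,q)$-blocks. Decompose $m$ by Lemma 1(b), choose $\varepsilon$ with $s_*+C\varepsilon<s$, and sum over $R$. This proves Theorem A(i). ∎

## 6. Proof of Theorem A(ii)

Assume that $wbv_{q,s}\subset M^p_{\alpha,\gamma}$ and $(\theta,a)\ne(0,0)$. The inclusion is bounded by the closed graph theorem.

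Let $n=N^\delta$ with $0<\delta\le1$. Let $\mathcal B$ be the supremum of $\|T_m\|_X$ over all $m$ with $|m_k|\le1$ that are supported in $|k-N|\le n/2$. For such $m$ we have $\|\Delta^sm\|_{\ell^q}\lesssim n^{1/q}$. Also $\Delta^sm_k=0$ for $k>2N$, and $|\Delta^sm_k|\lesssim N^{-s}$ for $k\le N/4$. Hence
$$\mathcal B\lesssim1+N^{s-(1-\delta)/q}.\tag{15}$$

Fix $\zeta\in C_c^\infty(-\frac12,\frac12)$ with $0\le\zeta\le1$ and $\zeta(0)=1$. Put
$$\zeta_k=\zeta\Big(\frac{k-N}n\Big),\qquad g_0=(nN)^{-1/2}\sum\zeta_ke_k,\qquad Z(g)=(nN)^{-1/2}\sum\zeta_k|\hat g_k|.$$
By (9) and (5), for every $A$,
$$|g_0(x)|\lesssim(n/N)^{1/2}(1+nx/N)^{-A}.\tag{16}$$
For $x\ge c_0N$, the extra factor $N^{1/6}$ coming from (5) is absorbed by taking $l$ large in (9). Consequently $\|g_0\|_X\lesssim(N/n)^b$ if $b\ge0$, and $\|g_0\|_{X^*}\lesssim(N/n)^{-b}$ if $a\le0$.

By (5), $\int_{cN}^{C_0N}e_k^2\ge N/2$ for small $c$. Together with $\|e_k\|_3^3\lesssim N$ this gives
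$$\int_{cN}^{C_0N}|e_k|\gtrsim N,\qquad\|e_k\|_X\gtrsim N^{b+1/2}.\tag{17}$$

We claim that for every $g\in X$,
$$\mathcal B\|g\|_X\gtrsim N^bZ(g),\qquad\text{and}\qquad\mathcal B\|g\|_X\gtrsim(N/n)^bZ(g)\ \text{ if }a\le0.\tag{18}$$
For the first bound take random signs $m_k$. Since $p\le2$, the inequalities of Khintchine and Minkowski give
$$\mathcal B\|g\|_X\gtrsim N^{-1}\Big(\sum_{|k-N|\le n/2}|\hat g_k|^2\|e_k\|_X^2\Big)^{1/2}.$$
Now use (17) and Cauchy–Schwarz. For the second bound choose $m_k\hat g_k=|\hat g_k|$ for $|k-N|\le n/2$. Then $\int(T_mg)g_0=Z(g)$, and we use the bound for $\|g_0\|_{X^*}$.

We insert three functions into (18), each with $Z(g)\gtrsim1$.

**A bump at the origin.** Taking $g=g_0$ gives $\mathcal B\gtrsim n^b$ when $b\ge0$.

**A bump at the turning point.** Let $\delta\le\frac13$ and $h=(nN)^{-1/2}\sum(-1)^k\zeta_ke_k$, so that $\|h\|_2\approx1$. The three-term recurrence reads
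$$\frac{x^2}Ne_k=-\sqrt{(k+1)(k+1+\alpha)}\,e_{k+1}+(2k+\alpha+1)e_k-\sqrt{k(k+\alpha)}\,e_{k-1}.$$
It shows that multiplying $h$ by $x^2/N-4N$ replaces $\zeta_k$ by
$$N(\zeta_{k+1}-2\zeta_k+\zeta_{k-1})+O(n)=O(N/n^2),$$
with $O(n)$ nonzero terms. Thus $\|(x-2N)h\|_2\lesssim N/n^2$.

Let $g$ be the restriction of $h$ to $|x-2N|\le CN/n^2$, with $C$ large. Then $Z(g)\ge\int gh\gtrsim1$, and $\|g\|_X\lesssim N^a(N/n^2)^\theta$ by Hölder's inequality. Hence $\mathcal B\gtrsim n^{2\theta}$, and $\mathcal B\gtrsim n^{\theta-a}$ if $a\le0$.

**A unit bump at distance $N$.** Let $\delta=1$. By (17) there is $y\approx N$ with $\sum\zeta_k|e_k(y)|\gtrsim N$. Take $g=\mathcal K_F(\cdot,y)$ with $F_k=\tilde\eta(k/N)$. Then $Z(g)\gtrsim1$, and $\|g\|_X\lesssim N^a$ by (10) with $R=1$. Hence $\mathcal B\gtrsim n^\theta$, and $\mathcal B\gtrsim n^{-a}$ if $a\le0$.

By (15), a bound $\mathcal B\gtrsim n^\mu$ with $\mu>0$ forces $s\ge(1-\delta)/q+\delta\mu$. We use this in three ways.

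- Since $(\theta,a)\ne(0,0)$, one of the first two examples has $\mu>0$. Letting $\delta\to0$ gives $s\ge1/q$.
- The choice $\delta=1$ gives $s\ge\max\{b,\theta,-a\}$.
- The choice $\delta=\frac13$, together with $s\ge1/q$, gives $s\ge\frac2{3q}+\frac13\max\{2\theta,\theta-a\}$.

The remaining terms of $s_*$ are dominated by these, because $a\le b$ and $\frac2{3q}+\frac{a-\theta}3\le\max\{1/q,b\}$. So $s\ge s_*$. ∎

## 7. Proof of Theorem B

### Reduction to dyadic pieces

Testing on exponentials gives $E(m)\lesssim\|m\|_{M^p_{\alpha,\gamma}}$. Conversely, let $E(m)\le1$. Taking $r=\frac12$ bounds each fixed $m_k$, so the small $k$ are harmless.

Let $\alpha_0$ be the original order, before it was raised in Section 2. With $r=e^{-1/N}$, the hypothesis says that
$$\Big\|\sum m_kr^kd_k^{\alpha_0}\varphi_k^{\alpha_0}\Big\|_X\lesssim N^{(\alpha_0+1-b)/2}.$$
Apply (3) to the sequence $\eta(k/N)r^{-k}N^{\alpha_0/2}/d_k^{\alpha_0}$, transplant by (2), and rescale. We obtain
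$$\|K\|_X\lesssim1,\qquad\text{where }K=K_j=N^{-1}\sum_k\eta(k/N)m_ke_k.\tag{19}$$

Let $T_j$ be the operator with multiplier $\eta(k/N)m_k$. It remains to show that (19) bounds all finite sums $\sum_jT_j$ on $X$, uniformly.

Define
$$f\star g=N^{-1}\sum_k\tilde\eta(k/N)\hat f_k\hat g_ke_k.$$
This is a frequency-localized variant of the Laguerre convolution of [GM]. We have $T_jf=K\star f=f\star K$. The idea is to regard whichever factor lies closer to the origin as the multiplier.

**Lemma 7.** *Let $1\le R\le c_0N/2$ and $\operatorname{supp}f\subset[0,2R]$. Then $\tilde\eta(k/N)\hat f_k$ is $O(\|\omega f\|_p)$ times an $(N,R,p')$-block.*

*Proof.* By (8), and by (7) for the order $\alpha+l$,
$$|\Delta^l(\hat f/d^\alpha)|_{p'}\lesssim N^{-\alpha/2}\|(x/N)^l\omega f\|_p\lesssim N^{-\alpha/2}(R/N)^l\|\omega f\|_p.$$
Multiply by $\tilde\eta(k/N)d_k^\alpha$ and apply Leibniz' rule. ∎

From now on $q=p'$. By the hypothesis on $a$,
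$$\sigma=\max\{1/p',\theta,1/3\}<a.$$
Write $K=\sum_RK^R$, where $K^1=K\mathbf 1_{(0,2)}$ and $K^R=K\chi_R$ for $R=2,4,\dots$. By (19), $\|\omega K^R\|_p\lesssim R^{-a}$. We have
$$T_jf=\sum_{R,v}K^R\star(\chi_vf).$$
Call a pair $(R,v)$ *far* if $2R\le c_0N$ and $v\ge R^{1+\varepsilon}$.

### Far pairs

Fix $R$. By Lemmas 7 and 5(b), the sum of the far terms over all $j$ and $v$ has norm $O(R^{\sigma+\varepsilon-a})$. For small $\varepsilon$ this is summable in $R$.

### The other pairs

Let $K^{(v)}$ be the sum of those $K^R$ for which $(R,v)$ is not far. By Lemma 5(a) it suffices to find $\delta>0$ such that
$$\|f\star K^{(v)}\|_X\lesssim\min(v,v^{-1})^\delta\|f\|_X\qquad\text{whenever }f=\chi_vf.\tag{20}$$

**The range $v<1$.** Here $K^{(v)}=K$. By Lemma 7 with $R=1$, together with Lemma 1(a) and (3), the left side of (20) is $O(\|\omega f\|_p)=O(v\|f\|_X)$.

**The range $1\le v\le c_0N/2$.** Here $K^{(v)}$ is supported in $[v^{1-\varepsilon},\infty)$. By Lemma 7, the operator $g\mapsto f\star g$ is $O(v^{-a}\|f\|_X)$ times $T_F$, for some $(N,v,p')$-block $F$. We claim that
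$$\|T_F\mathbf 1_{[v^{1-\varepsilon},\infty)}\|_X\lesssim v^{\sigma+C\varepsilon}.$$

Lemma 5(b), with a single $j$, handles the input shells at or beyond $v^{1+\varepsilon}$. The rest of the input lies in $v^{1-\varepsilon}\le y\le2v^{1+\varepsilon}$. For this part, (11) handles the output shells at or beyond $4v^{1+\varepsilon}$. On the remaining output shells $x^a\lesssim v^{2a\varepsilon}y^a$, so Proposition 4 applies. This proves the claim, and (20) follows because $\sigma<a$.

**The range $v>c_0N/2$.** Here $K^{(v)}$ is supported where $x\gtrsim N^{1-\varepsilon}$. For all $g$ we have
$$|\hat g|_4\lesssim N^{\mu+\varepsilon}\|g\|_p,\qquad\mu=\max\Big\{\frac14-\theta,\ \frac16-\frac\theta3\Big\}.$$
It is enough to check three values of $p$ and interpolate.

- For $p=1$ this is (6).
- For $p=2$ use $|\hat g|_4\le N^{1/4}|\hat g|_2$.
- For $p=8/5$ interpolate between $|\hat g|_\infty\lesssim N^{1/4+\varepsilon}\|g\|_{4/3}$ and $|\hat g|_2\le\|g\|_2$.

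If $h$ lies in the span of the $e_k$ with $k\in I_N$, then $\|h\|_X\lesssim N^b\|h\|_2$. This follows from Hölder's inequality on $(0,C_0N)$ and the exponential decay in (5). Therefore
$$\|f\star K^{(v)}\|_X\lesssim N^{b+2\mu+2\varepsilon}\|f\|_p\|K^{(v)}\|_p\lesssim N^{\theta+2\mu-a+C\varepsilon}(N/v)^a\|f\|_X.$$
Since $\theta+2\mu=\max\{1/p',(1+\theta)/3\}<a$, this gives (20). Theorem B(i) is proved.

### Proof of (ii)

Let $m_k=\sum_n\zeta((k-N)/n)$, summed over dyadic $n\in[\sqrt N,N]$. Then $\|T_m\|_X\ge m_N\approx\log N$.

Put $K=N^{-1}\sum m_ke_k$. The bound (16) is uniform for these $n$, so $|K(x)|\lesssim(1+x)^{-1}(1+x/N)^{-1}$. For $0\le a\le1/p'$ this gives $\|K\|_X\lesssim(\log N)^{1/p}$.

By (3), the multiplier $\tilde\eta(k/N)r^kd_k^{\alpha_0}N^{-\alpha_0/2}$ has norm $O((1+N(1-r))^{-A})$ for every $A$. Reversing the derivation of (19) therefore gives
$$E(m)\lesssim\sup_{0<r<1}\frac{(N(1-r))^{(\alpha_0+1-b)/2}}{(1+N(1-r))^A}\,\|K\|_X\lesssim(\log N)^{1/p}.$$
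Since $p>1$, the equivalence fails as $N\to\infty$. ∎

### Proof of Corollary 2

It suffices to verify (19). Since $a>1/p'$, we have $b>\frac12$. So Lemma 1(c) gives $K=\sum_Rc_RR^{-b}G^R$, where $\|c\|_{\ell^p}\lesssim1$ and $G^R=N^{-1}\sum F_k^Re_k$ for $(N,R,2)$-blocks $F^R$.

By (9) and Parseval's identity, $\|x^lG^R\|_2\lesssim R^l$ for $l\le M$. Hence
$$\|\chi_uK\|_X\lesssim\sum_R|c_R|\min\{(u/R)^b,(R/u)^{M-b}\}.$$
Young's inequality on $\ell^p(\mathbb Z)$ now gives (19). ∎
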